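# Maximal extraction of energy from a black hole in Einstein-Maxwell-scalar theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Recent simulations in Einstein-Maxwell-scalar theory found that the Christodoulou-Ruffini mass decreases only for small hairy black holes, and not in first-order transitions. We determine the net energy that can be delivered to infinity, using the fully nonlinear spherically symmetric equations and a general class of couplings. We prove that scalar radiation of finite energy can turn any static black hole into any other of the same charge whose horizon radius exceeds both the initial radius and the charge. When the horizon radius is at least the charge, the supremum of the extracted energy is therefore exactly the initial mass minus the least mass compatible with the initial horizon area. For the coupling $e^{\beta\phi^4}$, a Reissner-Nordström black hole yields energy precisely above a threshold in its charge-to-mass ratio. The extractable fraction approaches one half near extremality at large $\beta$. A black hole that stays on its branch yields nothing, so extraction between static states requires a transition.

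## I. INTRODUCTION

A classical black hole (BH) can give up part of its mass. Penrose showed this for a rotating BH [1], and Christodoulou and Ruffini found that reversible transformations, which preserve the horizon area, are the most efficient [2]. Superradiance is the version of this process for waves [3]. All these mechanisms remove angular momentum or charge from the BH.

Energy is also released when a self-interacting charged scalar drives a Reissner-Nordström (RN) BH through a first-order transition [4]. Similar transitions occur with a neutral scalar in Einstein-Maxwell-scalar (EMS) theory [5]. With a quartic coupling there are RN solutions, unstable scalarized black holes (SBHs) and stable SBHs [6], and large perturbations connect the two stable branches [7,8].

Zhang, Zhang and Zheng [9] asked whether these transitions extract energy. They followed the Christodoulou-Ruffini mass $M_B=r_h/2+Q^2/2r_h$ numerically and saw it decrease only for small stable SBHs, which underwent no transition. However, $M_B$ does not measure the energy received at infinity. In a run of Jiang et al. [8], a RN seed of mass $1$ ends as an SBH of mass $0.9496$. This implies a net gain of about $5\%$, although $M_B$ increases. These simulations do not decide which transitions are possible, or how much energy they can release.

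We answer both questions analytically for horizon radii above the charge. Theorem 1 shows that the area law is the only obstruction to a transition, apart from the borderline case of equal areas. Theorem 2 gives the maximal net energy, and Theorem 3 applies it to RN seeds.

Several of our tools are known. The mass functional at fixed horizon radius goes back to Heusler and Straumann [10], and was recently used in EMS theory near the onset of spontaneous scalarization [11]. The upper bound on the energy follows the proof of the spherical Penrose inequality [12]. That a BH in a slowly varying scalar environment keeps its entropy was argued in [13]. Our horizon data are inspired by characteristic gluing [14], and data on the event horizon were used to construct dynamical BHs in [15]. We use Christodoulou's reduction of the field equations [16], and total variation norms in the spirit of [17]. The new step is to solve outward from the horizon for data of arbitrary size, and to prove that the solution has finite mass and the prescribed end state.

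The action is

$$
\mathcal S=\frac1{16\pi}\int d^4x\sqrt{-g}\,\big[R-2\nabla_\mu\phi\nabla^\mu\phi-f(\phi)F_{\mu\nu}F^{\mu\nu}\big].
$$

We write $V=1/f$ and assume throughout that **$f$ is smooth, $f\ge1$, and $V'$ is bounded**. This includes $e^{\beta\phi^n}$ and $1+\beta\phi^n$ with $\beta>0$ and even $n$. All solutions are spherically symmetric and have the same electric charge $Q>0$. In ingoing coordinates,

$$
ds^2=-A^2N\,dv^2+2A\,dv\,dr+r^2d\Omega^2,\qquad N=1-\frac{2m}{r},
$$

where $m$ is the Misner-Sharp mass. Define

$$
B=AN,\quad D=\partial_v+\tfrac12B\,\partial_r,\quad h=(r\phi)_r,\quad w=r\phi_r=h-\phi,
$$

$$
q=\frac{Q^2V(\phi)}{r^2},\qquad S=\frac{AQ^2V'(\phi)}{4r^3}.
$$

Here $D$ differentiates along outgoing light rays. After the Maxwell equations are integrated, the field equations are

$$
A_r=\frac{Aw^2}{r},\qquad (rB)_r=A(1-q),\tag{1}
$$

$$
Dh=-\tfrac12B_r\,w+S,\tag{2}
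$$

$$
Dm=\frac{r^2(D\phi)^2}{A}+\frac{Bq}{4}.\tag{3}
$$

The angular Einstein equation follows from the Bianchi identity. Along ingoing rays, and along outgoing rays where $N>0$, Eqs. (1) and (3) give the same relation:

$$
\frac{dm}{dr}=\frac12Nr^2\Big(\frac{d\phi}{dr}\Big)^2+\frac q2 .\tag{4}
$$

We also use $rB_r=A(1-N-q)$.

## II. STATIC SOLUTIONS

A *static BH* is a smooth $v$-independent solution on $r\ge r_h$ with $N(r_h)=0$, $N>0$ for $r>r_h$, $\phi(\infty)=0$ and $M=m(\infty)<\infty$. Finite mass makes $A$ bounded. Equation (2) becomes $(r^2B\phi')'=2rS=O(r^{-2})$, and therefore

$$
\phi,\ w=O(r^{-1}),\qquad B',\ h=O(r^{-2}),\qquad h'=O(r^{-3}).\tag{5}
$$

Consider any profile $\phi\in H^1_{\rm loc}(a,\infty)$ with $\phi(\infty)=0$, and put $\delta(r)=\int_r^\infty s\,\phi'^2ds$. Integrating the linear equation (4) from $m(a)=a/2$ to infinity gives the mass

$$
M_a[\phi]=\frac a2+\frac12\int_a^\infty\big[1-e^{-\delta}(1-q)\big]dr .\tag{6}
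$$

Let $\mathcal M(a)=\inf_\phi M_a[\phi]$. The integrand is nonnegative, so

$$
\mathcal M(a)\ge\frac a2,\qquad \mathcal M(a')\le\mathcal M(a)+\frac{a'-a}{2}\quad(a'>a).\tag{7}
$$

**Lemma.** *For $a>Q$ the infimum is attained by a static BH. Thus $\mathcal M(a)$ is the least mass of a static BH with horizon radius $a$.*

*Proof.* We have $1-q\ge\sigma_a:=1-Q^2/a^2>0$. Along a minimizing sequence $\phi_j$, the integrals $\int(1-e^{-\delta_j})dr$ are bounded and each $\delta_j$ is nonincreasing. Hence there is an $L$ such that

$$
\delta_j(L)\le1,\qquad \int_L^\infty\delta_j\,dr=\int_L^\infty(r-L)\,r\phi_j'^2\,dr\le C .
$$

In particular, $|\phi_j|\le Cr^{-1/2}$ for $r\ge2L$.

By Helly's theorem, a subsequence has $\delta_j\to\delta_\infty\in[0,\infty]$ pointwise. Let $a'$ be the infimum of the radii where $\delta_\infty$ is finite. On $(a',\infty)$ a further subsequence converges locally uniformly to a profile $\phi$ with $\delta\le\delta_\infty$. Fatou's lemma gives $M_{a'}[\phi]\le\mathcal M(a)$.

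Suppose $a'>a$. Let $\tilde\phi$ equal $\phi$ for $r\ge a'+\epsilon$ and be constant on $(a,a'+\epsilon]$. For small $\epsilon$,

$$
2M_a[\tilde\phi]-2M_{a'}[\phi]\le e^{-\delta(a'+\epsilon)}\big[\epsilon-\sigma_a(a'-a)\big]<0 .
$$

This is impossible, so $a'=a$ and $\phi$ is a minimizer.

Set $A=e^{-\delta}$ and $rB=\int_a^rA(1-q)\,ds$. Variations that are constant near $a$ and vanish at large $r$ give

$$
r\phi'=\frac{\int_a^rAQ^2V'(\phi)\,s^{-2}\,ds}{2\int_a^rA(1-q)\,ds}.
$$

This is the integrated static form of (2). Its right side is bounded, so $\phi$ is Lipschitz up to $a$ and $A(a)>0$. Dividing both integrals by $r-a$ shows that $\phi,A\in C^k$ implies $\phi,A\in C^{k+1}$ up to the horizon. Finally, $B>0$ for $r>a$. ∎

On a *branch*, meaning a family of static BHs smoothly parametrized by $r_h$, the first law [6,10] reads

$$
\frac{dM}{dr_h}=\frac12e^{-\delta(r_h)}\big(1-q(r_h)\big)\ge0 .\tag{8}
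$$

If $f(0)=1$, then $\phi=0$ gives the RN solution, and $M_{r_h}[0]=M_B$. Hence $\mathcal M(r_h)\le M_B$.

## III. SETUP FOR DYNAMICS

### A. Extracted energy

Let $X$ be a static BH with horizon radius $r_X$ and mass $M_X$. A *process with seed $X$* is a smooth solution outside an outgoing ray $r=\rho(v)$, the event horizon, with three properties:

- It coincides with $X$ for $v\le0$.
- $N>0$, and $m$ is bounded.
- Every outgoing ray outside the horizon reaches $r=\infty$, with $\phi\to0$ along it.

By (4), $m$ increases outward along both families of rays. Its limit along ingoing rays therefore rises from $M_X$ to the total mass $M_{\rm tot}=\sup m$. Its limit along outgoing rays, the Bondi mass, falls from $M_{\rm tot}$ to a final value $M_f$. The energy sent in is $M_{\rm tot}-M_X$, and the energy received is $M_{\rm tot}-M_f$. The net extracted energy is

$$
E=M_X-M_f .
$$

Continued into the past, each outgoing ray enters the seed and tends to $r=r_X$, where $m=r_X/2$. By (4), its Bondi mass is $M_{r_X}[\phi]$, evaluated on the profile of $\phi$ along the ray. So, whatever the end state,

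$$
E\le M_X-\mathcal M(r_X).\tag{9}
$$

The horizon radius $\rho$ cannot decrease. The next theorem is the converse of this fact.

**Theorem 1.** *Let $X$ and $Y$ be static BHs with $r_Y>\max(r_X,Q)$. There is a process with seed $X$, smooth up to the event horizon, that settles to $Y$. More precisely, $\rho=r_Y$ after a finite time, the differences $r(\phi-\phi_Y)$, $m-m_Y$ and $A-A_Y$ tend to zero uniformly on late outgoing rays, and $M_f=M_Y$.*

The proof occupies the rest of this section. We normalize $v$ by $A=1$ on the event horizon, and likewise for $Y$. Fix $r_0$ with $\max(r_X,Q)<r_0<r_Y$, and put $\sigma=1-Q^2/r_0^2$. Then $1-q\ge\sigma$ for $r\ge r_0$.

### B. Data on the event horizon

We first construct functions $r(\lambda)$ and $\phi(\lambda)$ that satisfy the Raychaudhuri equation $\ddot r=-r\dot\phi^2$. Let $\phi_*=\phi_Y(r_Y)$.

For $\lambda\ge0$, take $\phi=\phi_*+\epsilon\chi(\lambda)$ with $0\ne\chi\in C_c^\infty(0,1)$. Solve backward from $r=r_Y$ on $\lambda\ge1$. For small $\epsilon\neq0$, we have $r_1:=r(0)\in(r_0,r_Y)$ and $\dot r(0)>0$.

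For $\lambda\le0$, choose a smooth function $\Phi$ on $[r_0,r_1]$ that equals $\phi_X$ near $r_0$ and $\phi_*$ near $r_1$. Set

$$
\phi=\Phi(r),\qquad \dot r=\dot r(0)\exp\int_r^{r_1}s\,\Phi'(s)^2\,ds .
$$

The two pieces join smoothly, and $r=r_0$ at some finite $\lambda_0<0$.

Now define

$$
y=\frac{r_0N_X(r_0)}{\dot r(\lambda_0)}+\int_{\lambda_0}^\lambda(1-q)\,d\lambda',\qquad N=\frac{y\dot r}{r},\qquad v=\int_{\lambda_0}^\lambda\frac{2r}{y}\,d\lambda' .
$$

Then $dr/dv=N/2$ and $2\dot m=q\dot r+yr\dot\phi^2$. The second relation is (3) with $A=1$. Since $\sigma\le\dot y\le1$, $v$ ranges over $[0,\infty)$.

We have obtained smooth horizon data $r=\rho(v)$ and $\phi=b(v)$, with $\rho'\ge0$. For small $v$ they are the data of $X$ on its outgoing ray through $r_0$. For $v$ beyond some $T$ they are the horizon data of $Y$.

### C. Global solution

On $\mathcal D=\{v\ge0,\ r\ge\rho(v)\}$ we solve (2) with $h(0,r)=h_X(r)$. The other fields are determined by

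$$
r\phi=\rho b+\int_\rho^rh\,ds,\qquad \ln A=\int_\rho^r\frac{w^2}{s}\,ds,\qquad rB=2\rho\rho'+\int_\rho^rA(1-q)\,ds .\tag{10}
$$

Thus $A\ge1$, and $B>0$ for $r>\rho$.

On a bounded region $r\le L$, the inner boundary is a characteristic and characteristics leave through the outer boundary. No boundary values of $h$ are needed. The maps from $h$ to $\phi,B,B_r,S$ are locally Lipschitz in the supremum norm and gain one radial derivative. Iteration along characteristics, as in [16], therefore gives a unique local smooth solution. The derivatives of $h$ obey linear transport equations whose coefficients are controlled by lower derivatives, so the solution continues as long as $h$ is bounded.

By uniqueness, the solutions for different $L$ agree, and they coincide with $X$ near $v=0$. They also satisfy (3). Indeed, (3) is equivalent to

$$
Am_v-r^2\phi_v^2-r^2B\phi_r\phi_v=0 .
$$

The left side vanishes on the horizon, and its $r$-derivative vanishes by (1) and (2). In particular, $m>0$ and $0\le N<1$.

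We now bound $h$ by a maximum principle. Write (2) as

$$
2r\,Dh=-A\Big[(1-q-N)\,w-\frac{Q^2V'}{2r^2}\Big].
$$

Put $c_0=\frac12Q^2\sup|V'|$ and $b_0=\max|b|$. Take the barrier $\Theta(r)=\Theta_0e^{\alpha(1-r_0/r)}$, with

$$
\Theta_0>\max\Big(\sup|h_X|,\ b_0+\frac{2c_0}{\sigma r_0^2}\Big),\qquad \frac{\sigma\alpha r_0^2}{2}>2Q^2+\frac{c_0}{\Theta_0}.
$$

Suppose that $|h|<\Theta$ first fails, within $r\le L$, at a point where $h=\Theta$. The case $h=-\Theta$ is symmetric. At that point $D(h-\Theta)\ge0$. By (10), $\phi$ is an average of $b$ and values of $h$ at smaller radii, so

$$
\frac{2c_0}{\sigma r^2}<\frac{\rho}{r}(\Theta-b_0)\le w\le2\Theta .
$$

If $N\le\sigma/2$, this gives $Dh<0\le D\Theta$. If $N>\sigma/2$, then

$$
2r\,Dh\le\frac{A(2Q^2\Theta+c_0)}{r^2}<\frac{A\sigma\alpha r_0^2\,\Theta}{2r^2}\le2r\,D\Theta .
$$

Both cases are contradictions. The solution therefore exists on all of $\mathcal D$, and with $H=\Theta_0e^\alpha$,

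$$
|h|,\ |\phi|\le H,\qquad |w|\le2H .
$$

Finally, $rN_r=1-q-N(1+w^2)\ge\sigma-(1+4H^2)N$. With $2\nu=\sigma/(1+4H^2)$, this gives $N\ge2\nu(1-\rho/r)$. Hence every outgoing ray outside the horizon reaches $r=\infty$, and

$$
B\ge N\ge\nu\qquad\text{for } r\ge R:=2r_Y .\tag{11}
$$

### D. Approach to the final black hole

For $v\ge T$ we have $m\ge r_Y/2$, and so

$$
B_r\ge\frac{\sigma r_Y}{r^2}>0 .\tag{12}
$$

Let $\Delta$ denote the difference from $Y$ at equal $r$. Put $\eta=\Delta h$ and $J(v,r)=\int_{r_Y}^r|\eta|\,ds$. Subtracting the static equation from (2) gives

$$
D\eta=-\tfrac12B_r\eta+\mathcal F,\qquad \mathcal F=\tfrac12\big(B_r\Delta\phi-w_Y\Delta B_r-h_Y'\Delta B\big)+\Delta S .
$$

Suppose $J\le J_0$ at some point. From (10), $|\Delta\phi|\le J/r$. With (5), this gives $|\Delta(w^2)|\le C|\eta|+CJ/r^2$ and $|\Delta q|\le CJ/r^3$. We integrate $(\Delta\ln A)_r=\Delta(w^2)/r$ and

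$$
(\Delta m)_r+\frac{w_Y^2}{r}\Delta m=\frac N2\Delta(w^2)+\frac{\Delta q}{2}
$$

from the horizon, and use $B_r=A(2m/r-q)/r$. At that point we obtain

$$
r|\Delta\phi|+|\Delta A|+|\Delta m|+|\Delta B|+r^2|\Delta B_r|+r^3|\Delta S|+r^3|\mathcal F|\le CJ,\tag{13}
$$

where $C$ depends on $J_0$ but not on the point.

*Bounded radii.* On $r\le R$, $J$ is bounded, and $B_r\ge4c$ for some $c>0$ by (12). Let $z(v)=\max_{r\le R}e^{-\Lambda r}|\eta|$, so that $e^{-\Lambda r}J\le z/\Lambda$. For large $\Lambda$,

$$
D\big(e^{-\Lambda r}|\eta|\big)\le-2c\,e^{-\Lambda r}|\eta|+cz .
$$

Integration along characteristics and Gronwall's inequality give $z\le Ce^{-cv}$. The same argument gives exponential decay on any bounded interval of radii.

*Large radii.* For $v_1\ge T$, let $\gamma$ be the outgoing ray that starts at $(v_1,R)$. Write it as $v=\tau(r)$, and set $\tau=v_1$ for $r\le R$. Define

$$
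W(r)=\sup_{s\le r}\Big[\sup_{v\ge\tau(s)}J(v,s)+\int_{\tau(s)}^\infty|\eta(v,s)|\,dv\Big].
$$

By the previous step, $W$ is finite and continuous, and $W(R)\le Ce^{-cv_1}$. Also,

$$
\int_{\tau(r)}^\infty J(v,r)\,dv\le rW(r).\tag{14}
$$

The equation for $\eta$ implies $|\eta|_v+(\frac12B|\eta|)_r\le|\mathcal F|$. We integrate this between the horizon and $\gamma$, through neither of which there is any flux. For $r\ge R$ and $v\ge\tau(r)$,

$$
J(v,r)+\frac12\int_{\tau(r)}^vB|\eta|\,dv'\le J(v_1,R)+\int_{r_Y}^r\!ds\int_{\tau(s)}^\infty|\mathcal F|\,dv' .
$$

As long as $W\le1$, Eqs. (11), (13) and (14) give

$$
W(r)\le Ce^{-cv_1}+C\int_R^r\frac{W(s)}{s^2}\,ds .
$$

The constants do not depend on $v_1$. For large $v_1$, Gronwall's inequality and continuity give $W\le Ce^{-cv_1}$ for all $r$. By (13), this proves the convergence stated in Theorem 1. The Bondi mass of $\gamma$ is $M_Y+O(e^{-cv_1})$, so $M_f=M_Y$.

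We now fix one large $v_1$ and record that

$$
\int_\gamma|D\phi|\,dv<\infty .\tag{15}
$$

To see this, write (2) as $\partial_rD(r\phi)=\frac12B_r\phi+S$, and subtract the same equation for $Y$. On $\gamma$ this gives

$$
|D(r\phi)|\le\frac{C}{r^2}+C\int_{r_Y}^r\frac{J(v,s)}{s^3}\,ds ,
$$

which is integrable in $v$ by (11) and (14). Since $rD\phi=D(r\phi)-\frac12B\phi$ and $B\phi=O(1/r)$ on $\gamma$, Eq. (15) follows.

### E. Finiteness of the total mass

Apart from a compact set, it remains to control

$$
\mathcal U=\{r\ge R,\ 0\le v\le\tau(r)\}.
$$

By (11), $\tau(r)\le Cr$. The radiation in $\mathcal U$ need not be small.

*Bound on $A$.* With $p=\phi_r$ and $\xi=D\phi$, Eq. (2) is equivalent to

$$
\xi_r=p_v+\big(\tfrac12Bp\big)_r=\frac1r\big(S-\xi-\tfrac12Bp\big).
$$

Since $(\operatorname{sgn}p+\operatorname{sgn}\xi)(\xi+\frac12Bp)\ge0$, we obtain

$$
|p|_v+\big(|\xi|+\tfrac12B|p|\big)_r\le\frac{2|S|}{r}\le\frac{CA}{r^4}.\tag{16}
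$$

Define

$$
\mathcal T(r)=\int_0^{\tau(r)}\big(|\xi|+\tfrac12B|p|\big)dv,\qquad \mathcal A(r)=\int_0^{\tau(r)}A\,dv .
$$

We have $\tau'=2/B$ on $\gamma$, and $A_r=Awp\le(2H/\nu)B|p|$. Together with (16), these give

$$
\mathcal T'\le|\phi_X'|+\tau'|\xi|_\gamma+\frac{C\mathcal A}{r^4},\qquad \mathcal A'\le\frac2\nu+\frac{4H}{\nu}\mathcal T .
$$

The first two terms in $\mathcal T'$ are integrable by (5) and (15). The second inequality gives $\mathcal A\le Cr(1+\sup_{s\le r}\mathcal T)$. Gronwall's inequality then shows that $\mathcal T$ is bounded and $\mathcal A\le Cr$.

The right side of (16) is thus integrable over $\mathcal U$. Integrating (16) over the part of $\mathcal U$ before a given time shows that $\int|p|\,dr\le C$ on every ingoing ray in $\mathcal U$. Since $(\ln A)_r\le2H|p|$, there is a constant $G$ such that

$$
B\le A\le G\quad\text{on }\mathcal D .\tag{17}
$$

In particular, no outgoing ray reaches infinity at finite $v$.

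*Bound on $m$.* Let $K=\rho|b|+\int_\rho^r|h|\,ds$, so that $r|\phi|\le K\le Hr$. The identity $w^2=h^2-(r\phi^2)_r$ gives $\int_\rho^rw^2ds\le HK$. By (4),

$$
m\le C(1+K),\qquad B_r\le \frac{C(1+K)}{r^2}.\tag{18}
$$

It therefore suffices to bound $K$. Equation (2) implies

$$
|h|_v+\big(\tfrac12B|h|\big)_r\le\frac{|B_r|K}{2r}+|S| .\tag{19}
$$

We have $\int|B_r|\,dr\le C$, because $0\le B\le G$ and $B_r\ge-GQ^2/r^3$. Hence (5), (19) and Gronwall's inequality bound $K$ for $v\le v_1$. Section III D bounds $K$ on $\gamma$ and to its future.

Now take $(v,r)\in\mathcal U$ with $v\ge v_1$. Let $\mathcal R$ be the region between $\gamma$ and the outgoing ray through this point, from time $v_1$ to time $v$. The source $|S|$ is integrable over $\mathcal U$, so (12) and (19) give

$$
K(v,r)\le C+\iint_{\mathcal R}\frac{B_r}{2}\,\frac Ks\,ds\,dv' .\tag{20}
$$

The integral of $B_r/2$ over $\mathcal R$ is the increase in radius of the outer ray minus that of $\gamma$. These rays move with speeds at most $G/2$ and at least $\nu/2$, respectively. Therefore

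$$
\iint_{\mathcal R}\frac{B_r}{2}\,ds\,dv'\le\Big(1-\frac\nu G\Big)r .
$$

Let $\ell\le H$ be the upper limit of $K/r$ as $r\to\infty$ in $\mathcal U$. Any part of $\mathcal U$ with bounded $r$ is compact, and contributes a bounded amount to (20). Thus $\ell\le(1-\nu/G)\ell$, which forces $\ell=0$.

Let $k(r)$ be the supremum of $1+K$ over the points of $\mathcal U$ with radius at most $r$. We have just shown that $k=o(r)$. From (18), (20) and $\tau(s)\le Cs$,

$$
k(r)\le C+C\int_R^r\frac{k(s)^2}{s^2}\,ds .
$$

For large $s$ we have $Ck(s)/s\le1/3$, so Gronwall's inequality gives $k\le Cr^{1/3}$. Substituting this back shows that $k$ is bounded. Hence $m$ and $r\phi$ are bounded on $\mathcal D$, and Theorem 1 is proved. ∎

## IV. RESULTS

Let $E_{\max}(X)$ be the supremum of $E$ over all processes with seed $X$.

**Theorem 2.** *Every static BH with $r_X\ge Q$ has*

$$
E_{\max}(X)=M_X-\mathcal M(r_X).\tag{21}
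$$

*The supremum is approached by processes that settle to static BHs and increase the horizon area arbitrarily little. If $r_X<Q$, then*

$$
M_X-\mathcal M(Q)\le E_{\max}(X)\le M_X-\mathcal M(r_X).
$$

*Proof.* The upper bounds are (9). Let $a_0=\max(r_X,Q)$. For $a>a_0$, apply Theorem 1 with $Y$ the minimizer of radius $a$ given by the Lemma. By (7), the resulting process has

$$
E=M_X-\mathcal M(a)\ge M_X-\mathcal M(a_0)-\frac{a-a_0}{2}.
$$

Now let $a\to a_0$. ∎

For comparison, when the horizon grows from $r_X$ to $r_Y$, the Christodoulou-Ruffini mass changes by

$$
\frac{r_Y-r_X}{2}\Big(1-\frac{Q^2}{r_Xr_Y}\Big).\tag{22}
$$

As observed in [9], it can decrease only if $r_X<Q$. It therefore cannot detect any of the energy in (21).

We now take $f(0)=1$ and consider the three kinds of seed studied in [9]. Statements about the numerical branches rely on the published data, which are not used in any proof.

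### A. The seed is a RN black hole

Put $x=Q^2/r_h^2\in(0,1]$, so that $M=r_h(1+x)/2$. For profiles on $(1,\infty)$ with finite $\delta$, define

$$
I_1=\int_1^\infty(1-e^{-\delta})\,dr,\qquad I_2=\int_1^\infty\frac{1-e^{-\delta}V(\phi)}{r^2}\,dr .
$$

We also set $c_1=\int_0^\infty V\,d\phi$ and $c_2=\sup_{\phi\neq0}\,(1-V)/\phi^2$.

**Theorem 3.** *A RN black hole has*

$$
\frac{E_{\max}}{M}=\frac{\sup_\phi\,(xI_2-I_1)}{1+x}.\tag{23}
$$

*It yields energy if and only if $x>x_c:=\inf_{\phi\not\equiv0}I_1/I_2$. If $c_1<\infty$, then*

$$
\frac1{1+c_2}\le x_c\le\frac{27}{8}c_1^2,\qquad \frac{x-\frac32(c_1x)^{2/3}}{1+x}\le\frac{E_{\max}}M\le\frac{x}{1+x}.\tag{24}
$$

*Proof.* In units with $r_h=1$, Eq. (6) reads $2M_1[\phi]=1+x+I_1-xI_2$. Theorem 2 then gives (23) and the threshold. The last inequality in (24) follows from $I_2\le1$.

The trial profile $\phi=\phi_0/r$ has $I_1\le\phi_0^2/2$ and $1-I_2\le c_1/\phi_0$. The choice $\phi_0=(c_1x)^{1/3}$ gives the lower bound on $E_{\max}$. That bound is positive for $x>27c_1^2/8$.

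For the lower bound on $x_c$, Fubini's theorem gives $I_1=\int_1^\infty r(r-1)e^{-\delta}\phi'^2dr$. Since $e^{-\delta}$ is nondecreasing, the Cauchy-Schwarz inequality gives

$$
e^{-\delta(r)}\phi(r)^2\le I_1\ln\frac{r}{r-1}.
$$

Therefore

$$
I_2\le I_1+c_2\int_1^\infty \frac{e^{-\delta}\phi^2}{r^2}\,dr\le(1+c_2)I_1 .\qquad∎
$$

Any static end state with $E>0$ is scalarized, because a larger RN BH is heavier than the seed.

For $f=e^{\beta\phi^4}$ we have $c_1=\Gamma(5/4)\beta^{-1/4}$ and $c_2\le\sqrt\beta$, so

$$
\frac1{1+\sqrt\beta}\le x_c\le\frac{2.78}{\sqrt\beta}.
$$

The subextremal RN seed is linearly stable in this model, so the energy is released in a first-order transition. As $\beta\to\infty$, $E_{\max}/M$ tends to $x/(1+x)$. This is the whole of the mass above the irreducible mass, and it equals $1/2$ at extremality. No charge is removed.

For the seed $M=1$, $Q=0.9$ of [8,9], Eq. (24) gives

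$$
E_{\max}>0.058\quad(\beta=200),\qquad E_{\max}>0.129\quad(\beta=2000).
$$

The second value is more than twice the gain in the run of [8], which also used $\beta=2000$.

For $\beta=200$ and $Q=0.9$, Eq. (24) shows that every RN BH with $M<1.21$ yields energy. In Fig. 1 of [9], the RN and stable SBH curves of $M_B$ cross at $M\approx1.25$. There the two solutions have equal mass and equal area. If the branches in that figure contain the minimizers, this crossing is the exact threshold.

### B. The seed is an unstable SBH

Since $\mathcal M(r_h)\le M_B$, every SBH with $r_h\ge Q$ satisfies

$$
E_{\max}\ge M-M_B .\tag{25}
$$

By Theorem 1, this amount is approached by descalarization to a RN BH of slightly larger area. So $M-M_B$, when positive, is the energy available from removing the hair.

The unstable branch starts at the extremal RN solution [6], so it has $r_h>Q$ by (8). It has $M_B<M$ in Fig. 1 of [9]. These seeds can therefore yield energy, although by (22) their $M_B$ always increases.

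### C. The seed is a stable SBH

The large stable SBHs in that figure, with $M>1.25$, also have $M_B<M$. By (25) they can yield energy through descalarization. In contrast, an SBH that attains $\mathcal M(r_h)$ yields nothing in any process, by (9).

The small stable SBHs are the seeds for which $M_B$ decreased in [9]. In those runs the horizon grows and the BH remains on its branch. The first law (8) then gives $M_f>M_X$, so $E<0$. These BHs absorb net energy while $M_B$ decreases.

More generally, (8) and the area law show that a process with $E>0$ cannot end on the branch of its seed.

## V. CONCLUSION

We have shown that, in spherically symmetric EMS theory, scalar radiation can convert any static BH into any larger one of the same charge, provided that the final radius exceeds $Q$. For $r_h\ge Q$, the maximal net energy is $M-\mathcal M(r_h)$, and it is approached in the reversible limit. The quantity $\mathcal M$ thus plays the role that the irreducible mass has in [2].

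This settles the question raised in [9] for the energy received at infinity. A transition between static BHs need not release energy, but energy cannot be released without one. Among the possible transitions, exactly those that end on a lighter BH give a net gain.

For seeds with $r_h<Q$ we have only the two bounds in Theorem 2. Our processes also use specially prepared radiation, whose energy is finite but may be much larger than the net gain. The best gain for a limited input, and the effect of nonspherical radiation, remain open.

## References

[1] R. Penrose, Riv. Nuovo Cim. **1**, 252 (1969).

[2] D. Christodoulou, Phys. Rev. Lett. **25**, 1596 (1970); D. Christodoulou and R. Ruffini, Phys. Rev. D **4**, 3552 (1971).

[3] R. Brito, V. Cardoso and P. Pani, *Superradiance*, arXiv:1501.06570.

[4] C.-Y. Zhang et al., *Nonlinear self-interaction induced black hole bomb*, arXiv:2309.05045.

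[5] C. A. R. Herdeiro, E. Radu, N. Sanchis-Gual and J. A. Font, Phys. Rev. Lett. **121**, 101102 (2018).

[6] J. L. Blázquez-Salcedo, C. A. R. Herdeiro, J. Kunz, A. M. Pombo and E. Radu, *Einstein-Maxwell-scalar black holes: the hot, the cold and the bald*, arXiv:2002.00963.

[7] C.-Y. Zhang et al., Phys. Rev. Lett. **128**, 161105 (2022).

[8] J.-Y. Jiang et al., *Type I critical dynamical scalarization and descalarization in Einstein-Maxwell-scalar theory*, arXiv:2306.10371.

[9] C.-Y. Zhang, Z. Zhang and R. Zheng, *Extraction of energy from a black hole in Einstein-Maxwell-scalar theory*, arXiv:2503.08315.

[10] M. Heusler and N. Straumann, Class. Quantum Grav. **9**, 2177 (1992); **10**, 1299 (1993).

[11] W.-T. Fu, M.-F. Ji, Y.-S. Zhou and L.-M. Cao, *Dynamical black hole entropy and spontaneous scalarization in Einstein-Maxwell-scalar theory*, arXiv:2612.07079.

[12] S. A. Hayward, Phys. Rev. D **53**, 1938 (1996).

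[13] M. Cárdenas, F.-L. Julié and N. Deruelle, *Thermodynamics sheds light on black hole dynamics*, arXiv:1712.02672.

[14] S. Aretakis, S. Czimek and I. Rodnianski, arXiv:2107.02441; C. Kehle and R. Unger, arXiv:2211.15742.

[15] M. Dafermos, G. Holzegel and I. Rodnianski, *A scattering theory construction of dynamical vacuum black holes*, arXiv:1306.5364.

[16] D. Christodoulou, Commun. Math. Phys. **105**, 337 (1986).

[17] D. Christodoulou, Commun. Pure Appl. Math. **46**, 1131 (1993).
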